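# A short proof of the Γ-convergence of one-dimensional phase-field models for cohesive fracture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessi, Colasanto and Focardi proved that a general class of one-dimensional phase-field energies Γ-converges to a cohesive fracture energy. We give a short, self-contained proof. After a constant is added to the energy density, the arithmetic–geometric mean inequality bounds it from below by a length element that does not depend on $\varepsilon$. This one inequality yields the $BV$ regularity of the limit and the sharp bulk, Cantor and jump terms. Finite and infinite critical stress are treated together. The proof uses no blow-up, no relaxation theorem and no monotonicity assumption.

## 1. Introduction

### The theorem

Let $\Omega=(0,R)$ be a bounded interval. For $\varepsilon>0$ and $(u,v)\in H^1(\Omega;\mathbb R\times[0,1])$ let

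$$
F_\varepsilon(u,v)=\int_\Omega e_\varepsilon(u,v)\,dx,\qquad
e_\varepsilon(u,v)=\varphi\big(\varepsilon f^2(v)\big)|u'|^2+\frac{W(v)}{4\varepsilon}+\varepsilon|v'|^2 .
$$

Set $F_\varepsilon=\infty$ elsewhere in $L^1(\Omega;\mathbb R^2)$. We assume the following.

- **(A1)** $W:[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $1$.
- **(A2)** $f:[0,1)\to[0,\infty)$ is continuous, and $K:=\sqrt W f$ has a limit $\varsigma\in(0,\infty]$ at $1$.
- **(A3)** $\varphi:[0,\infty]\to[0,\infty)$ is continuous and vanishes exactly at $0$, and $a:=\varphi'(0^+)$ exists in $(0,\infty)$.

We extend $f$ and $K$ by their limits $f(1)=\infty$ and $K(1)=\varsigma$, and use the convention $0\cdot\infty=0$. Put

$$
k=\sqrt a\,K,\qquad \sigma=k(1)=\sqrt a\,\varsigma .
$$

The *bulk density* is the convex envelope $h^{**}$ of

$$
h(\xi)=\inf_{r\in(0,\infty]}\Big\{\varphi(r)\xi^2+\frac{\varsigma^2}{4r}\Big\},\qquad \xi\ge0, \tag{1}
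$$

where the last term is $0$ for $r=\infty$. In particular $h(\xi)=\varphi(\infty)\xi^2$ if $\varsigma=\infty$.

A *curve* is an $H^1$ map $(\gamma,\beta)$ from a compact interval to $\mathbb R\times[0,1]$. Its length is

$$
L(\gamma,\beta)=\int\sqrt{k(\beta)^2|\gamma'|^2+W(\beta)|\beta'|^2}\;dt. \tag{2}
$$

The *surface density* $g(s)$, for $s\ge0$, is the infimum of $L$ over curves from $(0,1)$ to $(s,1)$. An affine change of parameter preserves $L$, so the parameter interval may be taken to be $[0,1]$.

Recall that $u\in GBV(\Omega)$ if every truncation $u^T=\max\{-T,\min\{u,T\}\}$ belongs to $BV_{\rm loc}(\Omega)$; see [2, §4.5]. We write $u'$ for the approximate derivative, $D^cu$ for the Cantor part, $J_u$ for the jump set and $[u]$ for the jump. Define

$$
\Phi(u)=\int_\Omega h^{**}(|u'|)\,dx+\sigma|D^cu|(\Omega)+\sum_{z\in J_u}g\big(|[u](z)|\big)
$$

for $u\in GBV(\Omega)$, with $g(\infty)=\sup g$. Set $\Phi(u)=\infty$ otherwise.

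**Theorem.** *Assume (A1)–(A3). As $\varepsilon\to0$, the functionals $F_\varepsilon$ Γ-converge in $L^1(\Omega;\mathbb R^2)$ to the functional that equals $\Phi(u)$ if $v=1$ a.e., and $\infty$ otherwise. The limit is finite only if $u\in BV(\Omega)$.*

This contains the main theorem of Alessi, Colasanto and Focardi [1, Theorem 1.1]. In their notation,

$$
W(b)=\omega(1-b),\qquad f^2(b)=\frac{l(b)}{Q(1-b)},\qquad \varsigma=\overline\varsigma,\qquad r=\frac1\tau .
$$

Their hypotheses (Hp 1)–(Hp 4), with $\overline\varsigma\in(0,\infty]$, imply (A1)–(A3). Formulas (1) and (2) give their densities, with the product $\sqrt W f$ taking its limiting value at $\beta=1$, as in [5].

### Previous proofs

Conti, Focardi and Iurlano [5] proved the result, in every dimension, for $\varphi(r)=\min\{1,r\}$, $W(b)=(1-b)^2$ and nondecreasing $f$. They treated $\varsigma<\infty$ and power-law cases with $\varsigma=\infty$. Their one-dimensional lower bound estimates the diffuse and jump parts separately. Their upper bound uses integral representation and relaxation. Vectorial versions are in [6, 7]. Colasanto [4] extended the model of [1] to the vectorial anisotropic setting when $\varsigma<\infty$, following the methods of [5, 6].

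To our knowledge, [1] contains the only proof covering the whole class of models considered there. It treats $\varsigma<\infty$ and $\varsigma=\infty$ separately.

- The lower bound uses a coarea truncation, a compactness theorem, a semicontinuity result from [6], a blow-up at jump points and a lemma on suprema of measures.
- The upper bound uses a cell formula for $g$, gluing of recovery sequences, relaxation in Sobolev spaces and the $BV$ relaxation theorem of Bouchitté, Braides and Buttazzo [3].

### What is new

The main new step is the pointwise inequality (5) below. For every $\lambda>0$ it bounds $e_\varepsilon+\lambda$ from below by a length element independent of $\varepsilon$. The constant $\lambda$ does not affect the singular part of the limit energy, so letting $\lambda\to\infty$ gives the Cantor and jump terms. In the absolutely continuous part, optimizing over $\lambda$ is exactly the convexification of $h$. For the upper bound we place explicit profiles end to end.

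None of the tools in the two lists above is needed. Besides elementary real analysis, we use only three standard facts:

- Helly's selection theorem for monotone functions;
- the decomposition of a measure on an interval into absolutely continuous, Cantor and atomic parts;
- the lower semicontinuity of Γ-upper limits [8, Proposition 6.8].

The proof also removes the monotonicity assumptions on $Q$, $f$ and $\varphi$ made in [1].

Several ingredients are known. Bounding an energy by a length, and reparametrizing to attain the bound, are the methods of Modica and Mortola [9, 10]; see also [5, Proposition 4.3]. Adding a constant to the potential is the classical Jacobi–Maupertuis device. Part (b) of the Lemma below discards a small part of the displacement, as in [1, Proposition 3.8], which follows [7]. The alternative in part (c) is that of [5, Proposition 4.1(iv)].

## 2. The key inequality

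Let $\psi(r)=\varphi(r)/r$, with $\psi(0)=a$ and $\psi(\infty)=0$. This function is continuous and bounded on $[0,\infty]$. For $b\in[0,1]$ and $r=\varepsilon f^2(b)$ we have

$$
\frac{\varphi(r)W(b)}{\varepsilon}=K(b)^2\psi(r). \tag{3}
$$

If $r=0$ or $r=\infty$, both sides vanish. For $\lambda>0$ define

$$
k_\lambda(b)=\min_{r\in[0,\infty]}\sqrt{K(b)^2\psi(r)+4\lambda\varphi(r)},\qquad p_\lambda=k_\lambda(1). \tag{4}
$$

The expression under the root is lower semicontinuous in $(b,r)$ on the compact set $[0,1]\times[0,\infty]$. Hence the minimum exists and $k_\lambda$ is lower semicontinuous. For example, both $\varphi(r)=\min\{1,r\}$ and $\varphi(r)=r/(1+r)$ give $k_\lambda=\min\{k,2\sqrt\lambda\}$.

With $r=\varepsilon f^2(v)$, write $e_\varepsilon+\lambda=A+B$, where

$$
A=\varphi(r)|u'|^2+\varepsilon|v'|^2,\qquad B=\frac{W(v)}{4\varepsilon}+\lambda .
$$

By (3),

$$
4AB=\big(K(v)^2\psi(r)+4\lambda\varphi(r)\big)|u'|^2+\big(W(v)+4\lambda\varepsilon\big)|v'|^2 .
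$$

Since $A+B\ge\sqrt{4AB}$, we obtain

$$
\boxed{\;e_\varepsilon(u,v)+\lambda\ \ge\ \sqrt{k_\lambda(v)^2|u'|^2+W(v)|v'|^2}\;} \tag{5}
$$

Define $L_\lambda$ and $g_\lambda$ in the same way as $L$ and $g$, with $k_\lambda$ in place of $k$. Both $g$ and $g_\lambda$ vanish at $0$. They are finite, since a curve may move $\gamma$ only while $\beta=0$.

Multiplying $\gamma$ by $s/s'$ multiplies the length by at most $\max\{1,s/s'\}$. Therefore

$$
g(s')\ge\min\{1,s'/s\}\,g(s)\qquad(s,s'>0), \tag{6}
$$

and the same holds for $g_\lambda$. In particular, $g$ and $g_\lambda$ are nondecreasing and lower semicontinuous.

The next lemma recovers the three limit densities from (4).

**Lemma.**

(a) *We have $0<p_\lambda<\infty$ and $p_\lambda\le\sigma$, and $p_\lambda\to\sigma$ as $\lambda\to\infty$. Moreover,*

$$
h^{**}(\xi)=\sup_{\lambda\in\mathbb Q,\ \lambda>0}(p_\lambda\xi-\lambda)\qquad(\xi\ge0).
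$$

(b) *We have $g_\lambda\le g$, and $g_\lambda\to g$ pointwise as $\lambda\to\infty$.*

(c) *For every $\lambda>0$ and $\theta\in(0,1)$ there is $\eta>0$ such that $g_\lambda(s)\ge\min\{\theta p_\lambda s,\eta\}$ for all $s\ge0$.*

*Proof.* Given $\theta\in(0,1)$, choose $r_0>0$ with $\psi\ge\theta^2a$ on $[0,r_0]$. Put $c_\theta=2\min_{[r_0,\infty]}\sqrt\varphi>0$. Then

$$
\min\{\theta k,\ c_\theta\sqrt\lambda\}\ \le\ k_\lambda\ \le\ \min\{k,\ 2\sqrt{\lambda\varphi(\infty)}\}. \tag{7}
$$

For the first inequality, distinguish $r\le r_0$ and $r\ge r_0$ in (4). For the second, take $r=0$ and $r=\infty$.

(a) The assertions about $p_\lambda$ follow from (7) at $b=1$. Minimizing first in $\xi$, we find

$$
\inf_{\xi>0}\frac{h(\xi)+\lambda}{\xi}
=\inf_{r\in(0,\infty]}2\sqrt{\varphi(r)\Big(\frac{\varsigma^2}{4r}+\lambda\Big)}=p_\lambda .
$$

Omitting $r=0$ does not matter, because the value at $r=0$ in (4) is the limit of the values as $r\downarrow0$. Thus, for $\lambda>0$, the affine function $p\xi-\lambda$ lies below $h$ exactly when $p\le p_\lambda$.

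Since $0\le h(\xi)\le\varphi(\infty)\xi^2$, the convex envelope of $h$ is continuous on $[0,\infty)$. It is therefore the supremum of the affine minorants $p\xi-\lambda$ of $h$. Each of these has $\lambda\ge0$, since $h(0)=0$. An arbitrarily small increase makes $\lambda$ positive and rational, and the formula follows.

(b) By (7), $g_\lambda\le g$. Fix $s>0$ and a curve $(\gamma,\beta)$ on $[0,1]$ from $(0,1)$ to $(s,1)$. Let $E=\{k_\lambda(\beta)\ge c_\theta\sqrt\lambda\}$.

If $\int_E|\gamma'|\ge(1-\theta)s$, then $L_\lambda(\gamma,\beta)\ge c_\theta\sqrt\lambda\,(1-\theta)s$.

Otherwise, $\tilde\gamma(t)=\int_{[0,t]\setminus E}\gamma'$ satisfies $\tilde\gamma(1)\ge\theta s$. Outside $E$ we have $k_\lambda(\beta)\ge\theta k(\beta)$ by (7). Using (6), we get

$$
L_\lambda(\gamma,\beta)\ge\theta L(\tilde\gamma,\beta)\ge\theta g(\tilde\gamma(1))\ge\theta^2g(s).
$$

Hence $g_\lambda(s)\ge\min\{c_\theta\sqrt\lambda\,(1-\theta)s,\ \theta^2g(s)\}$. Let $\lambda\to\infty$ and then $\theta\to1$.

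(c) By lower semicontinuity there is $m\in(0,1)$ with $k_\lambda\ge\theta p_\lambda$ on $[m,1]$. A curve from $(0,1)$ to $(s,1)$ with $\beta\ge m$ throughout has $L_\lambda\ge\theta p_\lambda s$. Any other such curve has $L_\lambda\ge\eta:=\int_m^1\sqrt W>0$. ∎

## 3. The lower bound

Let $\varepsilon_n\to0$ and $(u_n,v_n)\to(u,v)$ in $L^1$, with $\Lambda:=\liminf_nF_{\varepsilon_n}(u_n,v_n)<\infty$. We show that $v=1$ a.e., $u\in BV(\Omega)$ and $\Phi(u)\le\Lambda$.

Pass to a subsequence along which the energies are finite and tend to $\Lambda$, and $(u_n,v_n)$ converges a.e. Since $\int_\Omega W(v_n)\le4\varepsilon_nF_{\varepsilon_n}(u_n,v_n)\to0$, we have $v=1$ a.e. Let $G\subset\Omega$ be a set of full measure on which $(u_n,v_n)\to(u,1)$.

By Helly's theorem we may also assume that the nondecreasing functions

$$
M_n(x)=\int_0^x e_{\varepsilon_n}(u_n,v_n)
$$

converge pointwise to a nondecreasing function $M:\Omega\to[0,\Lambda]$.

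Fix $\lambda>0$ and points $x<y$ in $G$. Join the two ends of the curve $(u_n,v_n)|_{[x,y]}$ to the line $\{\beta=1\}$ by segments on which $\gamma$ is constant. The lengths of these segments tend to $0$. Length is invariant under translation and reflection of $\gamma$, so integrating (5) gives

$$
g_\lambda\big(|u_n(y)-u_n(x)|\big)\le M_n(y)-M_n(x)+\lambda(y-x)+o(1).
$$

Since $g_\lambda$ is lower semicontinuous,

$$
g_\lambda\big(|u(y)-u(x)|\big)\le M(y)-M(x)+\lambda(y-x)\qquad(x<y\text{ in }G). \tag{8}
$$

Fix $\theta\in(0,1)$ and take $\eta$ from Lemma (c). Let $S$ be the finite set of points at which $M$ jumps by at least $\eta$. Every point of $\Omega\setminus S$ lies in an open interval $I$ on which the right side of (8) is less than $\eta$. By Lemma (c), on $I$ we may replace the left side of (8) by $\theta p_\lambda|u(y)-u(x)|$.

This says that the two functions $M(x)+\lambda x\pm\theta p_\lambda u(x)$ are nondecreasing on $G\cap I$. Their distributional derivatives are therefore nonnegative measures on $\Omega\setminus S$. Hence $Du$ is a measure there, and

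$$
\theta p_\lambda|Du|\le DM+\lambda\,dx\qquad\text{on }\Omega\setminus S. \tag{9}
$$

Since $p_\lambda>0$, $DM(\Omega)\le\Lambda$ and $S$ is finite, it follows that $u\in BV(\Omega)$.

Compare the absolutely continuous parts and the Cantor parts in (9). Neither charges $S$, so letting $\theta\to1$ gives

$$
p_\lambda|u'|-\lambda\le M'\quad\text{a.e.},\qquad p_\lambda|D^cu|(\Omega)\le D^cM(\Omega).
$$

For $z\in J_u$, let $x\uparrow z$ and $y\downarrow z$ in (8), through points of $G$ at which $u$ agrees with its right-continuous representative. This gives

$$
g_\lambda\big(|[u](z)|\big)\le[M](z).
$$

In each of these three inequalities take the supremum over rational $\lambda>0$. By Lemma (a) and (b),

$$
\Phi(u)\le\int_\Omega M'\,dx+D^cM(\Omega)+\sum_{z\in J_u}[M](z)\le DM(\Omega)\le\Lambda .
$$

This proves the lower bound.

## 4. The upper bound

Fix any sequence $\varepsilon\to0$. Let

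$$
F''(u)=\inf\Big\{\limsup_{\varepsilon\to0}F_\varepsilon(u_\varepsilon,v_\varepsilon):\ (u_\varepsilon,v_\varepsilon)\to(u,1)\text{ in }L^1\Big\}
$$

be the Γ-upper limit at $(u,1)$. It is lower semicontinuous on $L^1(\Omega)$. It remains to prove $F''\le\Phi$.

### Step 1. A profile for a jump

*Given $s>0$ and $\delta>0$, there are uniformly bounded curves $(u_\varepsilon,v_\varepsilon)$ from $(0,1)$ to $(s,1)$, defined on intervals $[0,\ell_\varepsilon]$ with $\ell_\varepsilon\to0$, such that*

$$
\limsup_{\varepsilon\to0}\int_0^{\ell_\varepsilon}e_\varepsilon(u_\varepsilon,v_\varepsilon)\,dx\le g(s)+\delta .
$$

Choose a curve $(\gamma,\beta)$ on $[0,1]$ from $(0,1)$ to $(s,1)$ with $L(\gamma,\beta)<g(s)+\delta$. We may assume that $\gamma'=0$ a.e. on $\{\beta=1\}$. If $\sigma=\infty$, this holds because the length is finite. If $\sigma<\infty$, then $k$ is finite and continuous, so $L$ is continuous in $H^1$. We may then replace $\beta(t)$ by $(1-\rho t(1-t))\beta(t)$ with $\rho>0$ small.

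We now parametrize the curve so that the inequality $A+B\ge\sqrt{4AB}$ of Section 2 is almost an equality. With $r=\varepsilon f^2(\beta)$, put

$$
A_\varepsilon=\varphi(r)|\gamma'|^2+\varepsilon|\beta'|^2+\varepsilon^2,\qquad
B_\varepsilon=\frac{W(\beta)}{4\varepsilon}+1,\qquad
X(t)=\int_0^t\sqrt{A_\varepsilon/B_\varepsilon},
$$

and let $\ell_\varepsilon=X(1)$. For fixed $\varepsilon$, the function $X$ is absolutely continuous and $X'$ is bounded below by a positive constant. Hence $(u_\varepsilon,v_\varepsilon)=(\gamma,\beta)\circ X^{-1}$ belongs to $H^1$, with derivative $(\gamma',\beta')(t)/X'(t)$ at $X(t)$. Changing variables,

$$
\int_0^{\ell_\varepsilon}e_\varepsilon(u_\varepsilon,v_\varepsilon)\,dx
\le\int_0^1\Big(\frac{A_\varepsilon}{X'}+B_\varepsilon X'\Big)dt
=\int_0^1\sqrt{4A_\varepsilon B_\varepsilon}\,dt .
$$

By (3),

$$
4A_\varepsilon B_\varepsilon=\big(K(\beta)^2\psi(r)+4\varphi(r)\big)|\gamma'|^2+\big(W(\beta)+4\varepsilon\big)\big(|\beta'|^2+\varepsilon\big).
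$$

At almost every $t$, either $\gamma'=0$, or $\beta<1$ and hence $r\to0$. So, almost everywhere,

$$
A_\varepsilon\to0,\qquad 4A_\varepsilon B_\varepsilon\to k(\beta)^2|\gamma'|^2+W(\beta)|\beta'|^2 .
$$

Since $\varphi$ and $\psi$ are bounded and $B_\varepsilon\ge1$, for $\varepsilon\le1$ we have

$$
X'\le\sqrt{A_\varepsilon}\le\sqrt{4A_\varepsilon B_\varepsilon}\le C\big(k(\beta)|\gamma'|+|\gamma'|+|\beta'|+1\big)\in L^1(0,1).
$$

Dominated convergence gives $\ell_\varepsilon\to0$ and $\int_0^1\sqrt{4A_\varepsilon B_\varepsilon}\,dt\to L(\gamma,\beta)$, as required.

### Step 2. Piecewise affine functions

*If $u$ is affine on each interval of a finite partition of $\Omega$, with jumps allowed, then*

$$
F''(u)\le\int_\Omega h(|u'|)\,dx+\sum_{z\in J_u}g\big(|[u](z)|\big). \tag{10}
$$

Fix $\delta>0$. On an interval $I$ of the partition, where $|u'|=\xi$, choose $r\in(0,\infty]$ with

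$$
\varphi(r)\xi^2+\frac{\varsigma^2}{4r}\le h(\xi)+\delta .
$$

If $r=\infty$, put $v_\varepsilon=1$ on $I$. Otherwise, for small $\varepsilon$, the intermediate value theorem gives $b_\varepsilon<1$ with $\varepsilon f^2(b_\varepsilon)=r$. Since $f$ is bounded on compact subsets of $[0,1)$, we have $b_\varepsilon\to1$. Thus

$$
\frac{W(b_\varepsilon)}{4\varepsilon}=\frac{K(b_\varepsilon)^2}{4r}\to\frac{\varsigma^2}{4r}.
$$

Put $v_\varepsilon(x)=\max\{b_\varepsilon,\ 1-\operatorname{dist}(x,\partial I)/\varepsilon\}$ on $I$. The set $\{v_\varepsilon>b_\varepsilon\}$ has measure at most $2\varepsilon(1-b_\varepsilon)$, and $e_\varepsilon(u,v_\varepsilon)\le C/\varepsilon$ there. Its contribution to the energy therefore tends to $0$.

In both cases $v_\varepsilon=1$ on $\partial I$, $v_\varepsilon\to1$ uniformly, and

$$
\limsup_{\varepsilon\to0}\int_Ie_\varepsilon(u,v_\varepsilon)\,dx\le|I|\,\big(h(\xi)+\delta\big).
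$$

Now cut $\Omega$ at each $z\in J_u$ and insert the profile $(u(z^-)\pm u_\varepsilon,v_\varepsilon)$ from Step 1, with $s=|[u](z)|$ and the sign of $[u](z)$. Translate the later pieces to the right to make room.

Both components match at every junction, so we obtain an $H^1$ pair on an interval $(0,R+o(1))$ containing $\Omega$. Restricting it to $\Omega$ does not increase its energy. The pairs are uniformly bounded and the translations tend to $0$, so the restrictions converge to $(u,1)$ a.e. and in $L^1$. Adding the energies of the finitely many pieces and letting $\delta\to0$ proves (10).

### Step 3. Functions of bounded variation

Let $u\in BV(\Omega)$ with $\Phi(u)<\infty$. Enumerate $J_u=\{z_1,z_2,\dots\}$, which may be finite or empty, and write

$$
u=w+\sum_i[u](z_i)\mathbf 1_{(z_i,R)} .
$$

Here $w$ is continuous on $\overline\Omega$ and $Dw=u'\,dx+D^cu$.

Divide $\Omega$ into $n$ equal intervals. For one of them, $I$, put $\xi=|Dw(I)|/|I|$. By Lemma (a), for every rational $\lambda>0$,

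$$
|I|(p_\lambda\xi-\lambda)\le\int_I(p_\lambda|u'|-\lambda)\,dx+p_\lambda|D^cu|(I)
\le\int_Ih^{**}(|u'|)\,dx+\sigma|D^cu|(I).
$$

Taking the supremum over $\lambda$ gives

$$
|I|\,h^{**}(\xi)\le\int_Ih^{**}(|u'|)\,dx+\sigma|D^cu|(I). \tag{11}
$$

By the definition of the convex envelope, there is a finite convex combination $\xi=\sum_j\alpha_j\xi_j$, with $\xi_j\ge0$, such that

$$
\sum_j\alpha_jh(\xi_j)\le h^{**}(\xi)+\frac1n .
$$

Split $I$ into subintervals of lengths $\alpha_j|I|$. On $I$, let $w_n$ be the continuous, monotone, piecewise affine function that agrees with $w$ on $\partial I$ and has $|w_n'|=\xi_j$ on the $j$-th subinterval. Since $w$ is uniformly continuous, $w_n\to w$ uniformly on $\Omega$. Hence

$$
u_n:=w_n+\sum_{i\le n}[u](z_i)\mathbf 1_{(z_i,R)}\to u\quad\text{in }L^1(\Omega).
$$

By (10) and (11), $F''(u_n)\le\Phi(u)+R/n$. The lower semicontinuity of $F''$ gives $F''(u)\le\Phi(u)$.

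### Step 4. Truncation

Let $u\in L^1(\Omega)\cap GBV(\Omega)$ with $\Phi(u)<\infty$, and let $T>0$. Almost everywhere, $(u^T)'$ equals $u'$ or $0$. Also $|D^cu^T|\le|D^cu|$, $J_{u^T}\subset J_u$ and $|[u^T]|\le|[u]|$. Since $g$ is nondecreasing, $\Phi(u^T)\le\Phi(u)$.

This bound controls all three parts of $|Du^T|(\Omega)$. Indeed, $h^{**}(\xi)\ge p_1\xi-1$ and $\sigma>0$. By (6), $g(s)\ge s\,g(2T)/(2T)$ for $s\le2T$, and $g(2T)>0$ by Lemma (b) and (c).

Thus $u^T\in BV(\Omega)$, and Step 3 gives $F''(u^T)\le\Phi(u)$. Letting $T\to\infty$ yields $F''(u)\le\Phi(u)$.

Together with Section 3, this proves the Γ-convergence along every sequence $\varepsilon\to0$. Section 3 also shows that the limit is finite only if $u\in BV(\Omega)$. The Theorem is proved. ∎

## References

Statement numbers for [1] and [5] refer to the arXiv versions.

[1] R. Alessi, F. Colasanto, M. Focardi, *Phase-field modelling of cohesive fracture. Part I: Γ-convergence results*, arXiv:2507.12169 (2025).

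[2] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[3] G. Bouchitté, A. Braides, G. Buttazzo, *Relaxation results for some free discontinuity problems*, J. Reine Angew. Math. 458 (1995), 1–18.

[4] F. Colasanto, *Phase-field approximation of vectorial cohesive models*, arXiv:2610.06206 (2026).

[5] S. Conti, M. Focardi, F. Iurlano, *Phase field approximation of cohesive fracture models*, Ann. Inst. H. Poincaré Anal. Non Linéaire 33 (2016), 1033–1067; arXiv:1405.6883.

[6] S. Conti, M. Focardi, F. Iurlano, *Phase-field approximation of a vectorial, geometrically nonlinear cohesive fracture energy*, Arch. Ration. Mech. Anal. 248 (2024); arXiv:2205.06541.

[7] S. Conti, M. Focardi, F. Iurlano, *Superlinear free-discontinuity models: relaxation and phase-field approximation*, arXiv:2505.00852 (2025).

[8] G. Dal Maso, *An Introduction to Γ-Convergence*, Birkhäuser, 1993.

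[9] L. Modica, *The gradient theory of phase transitions and the minimal interface criterion*, Arch. Rational Mech. Anal. 98 (1987), 123–142.

[10] L. Modica, S. Mortola, *Un esempio di Γ⁻-convergenza*, Boll. Un. Mat. Ital. B (5) 14 (1977), 285–299.
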